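\documentclass{elsarticle}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}
\title{Convex digons and the shortest closed geodesic on non-negatively curved 2-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Adelstein and Vargas Pallete that a non-negatively curved 2-sphere carries a closed geodesic no longer than three times its radius. The proof rests on the first variation formula, Gauss--Bonnet, and Birkhoff's curve shortening. It also gives a bound when some negative curvature is allowed.
\end{abstract}
\begin{keyword} closed geodesics; sweepouts; spheres
\MSC[2010] 53C22 \sep 53C23
\end{keyword}
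\end{frontmatter}

\section{Introduction}

A question of Gromov \cite{Gro} asks whether the length $L$ of the shortest non-constant closed geodesic on a closed Riemannian manifold is at most a dimensional constant times the diameter $D$. For a smooth metric on the 2-sphere the answer is yes. Croke \cite{Cr} obtained the constant $9$, Maeda \cite{Ma} lowered it to $5$, and Nabutovsky--Rotman \cite{NR} and Sabourau \cite{Sab} lowered it to $4$. Rotman \cite{Rot} then replaced the diameter in this last bound by the radius
$$R(S^2,g)=\min_{x}\max_{y} d(x,y)\leq D(S^2,g).$$
Examples of Balacheff, Croke, and Katz \cite{BCK} rule out the constant $2$. The subject of this paper is the following theorem of Adelstein and Vargas Pallete \cite[Theorem 1.1]{AVP}.

\begin{theorem}\label{main}
If $(S^2,g)$ has curvature $K\geq 0$, then $L(S^2,g)\leq 3R(S^2,g)\leq 3D(S^2,g)$.
\end{theorem}

The proof in \cite{AVP} adapts a pseudo-filling argument of Rotman, in which theta-graphs are contracted by a length shortening flow for nets. When $K>0$, a second variation argument restarts the flow at each stationary theta-graph, and transfinite induction handles the repeated restarts. The case $K\geq0$ is then reached by conformal approximation.

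We need none of these steps, because we construct a sweepout directly. We cut the sphere into convex digons whose sides have length $\ell\leq R$. The total curvature is $4\pi$, so all but two of the digons have total curvature at most $4\pi/3$. The key observation is that such a digon can be crossed by paths with fixed endpoints and length at most $2\ell$, up to an arbitrarily small error. We can therefore move the boundary of one exceptional digon to the boundary of the other, one side at a time, through closed curves of length essentially at most $\ell+2\ell$.

These estimates are exact on the Calabi--Croke sphere, the double of an equilateral triangle. The centers of its faces are joined by three shortest paths of length $R$. Each resulting digon contains a cone point of curvature $4\pi/3$, and the shortest path between the centers through that point has length $2R$.

The argument sees only the integral of $K^+=\max\{K,0\}$, so it also proves the following:

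\begin{theorem}\label{integral}
If $(S^2,g)$ satisfies $\Omega:=\int_{S^2}K^+<6\pi$, then
$$L(S^2,g)\leq\Big(1+\frac{1}{\cos(\Omega/12)}\Big)R(S^2,g).$$
\end{theorem}

Several of our tools come from earlier work. Cutting the sphere into convex digons, with vertices realizing the diameter, and contracting them by Birkhoff's process is the method of Croke \cite{Cr} and Maeda \cite{Ma}. Homotopies with fixed endpoints across digons are used by Nabutovsky and Rotman \cite{NR2}. Lemma~\ref{flow} is a version of the deformation to the diagonal of Grove and Petersen \cite{GP}. Proposition~\ref{split} can also be deduced from the min-max theory of Montezuma and Ribeiro \cite{MR} for the distance function. Our contribution is Lemma~\ref{cross} and its application to all digons but two. A cosine factor like the one in that lemma appears in the length estimates of Alexandrov and Strel'tsov \cite{AS}.

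Section~\ref{digons} contains the part of the argument that holds for every metric. Theorem~\ref{main} is proved in Section~\ref{nonneg}, and Theorem~\ref{integral} in Section~\ref{neg}.

\section{Proof that the sphere splits into short convex digons}\label{digons}

In this section $M=(S^2,g)$ is any smooth Riemannian 2-sphere. We first fix terminology and recall the classical facts that we use. Continuity of a family of curves always refers to the uniform topology.

\begin{definition}
A \emph{digon} is a closed disk in $M$ bounded by two geodesic arcs, its \emph{sides}, which meet only at their two endpoints. It is \emph{convex} if both interior angles are at most $\pi$.
\end{definition}

By Gauss--Bonnet, the angles $\alpha,\beta$ of any digon $E$ satisfy
\begin{equation}\label{GB}
\alpha+\beta=\int_E K.
\end{equation}

Let $X$ be either $M$ or a convex digon. Near any point $x\in X$, the set $X$ is a small convex ball, a half-ball, or an intersection of two half-balls. Hence its tangent cone $C_x\subset T_xM$ is convex, and the minimizing geodesic between two sufficiently close points of $X$ lies in $X$. Write $d_X$ for the intrinsic distance of $X$, and call a shortest path in $X$ a \emph{segment}. By the local convexity just noted, segments are geodesics of $M$. As usual, it follows that distinct segments with the same endpoints meet nowhere else. Thus any $n\geq2$ such segments cut $M$ into $n$ digons.

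\begin{proposition}[Birkhoff \cite{Bi}, see also \cite{Cr}]\label{birk}
Suppose that $0<\Lambda<L(M)$.
\begin{enumerate}
\item[(a)] A closed curve of length at most $\Lambda$ in a convex digon contracts to a point, inside that digon, through closed curves of length at most $\Lambda$.
\item[(b)] A continuous one-parameter family of closed curves of length at most $\Lambda$, beginning and ending with point curves, defines a map $S^2\to M$ of degree zero.
\end{enumerate}
\end{proposition}

Part (a) is Birkhoff's curve shortening process. It stays in the digon because it only replaces short arcs by minimizing geodesics. Part (b) is his min-max principle.

\begin{definition}
For $x\neq y$ in $X$, let $S(x,y)\subset T_xM$ be the compact set of initial unit vectors of segments from $x$ to $y$. Let $s(x,y)\in[0,2\pi]$ be the length of a shortest arc of the unit circle containing $S(x,y)$. Set
$$\theta(x,y)=\min\{s(x,y),s(y,x)\},\qquad \theta(x,x)=0.$$
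\end{definition}

Limits of segments are segments, and nearby points are joined by only one segment. Therefore $\theta$ is upper semicontinuous on $X\times X$. When $\theta(x,y)<\pi$, one of the two points can move at unit speed so that the distance drops at rate at least $\cos(\theta/2)$. The next lemma patches these motions together.

\begin{lemma}\label{flow}
Let $r,c>0$, and suppose that $\cos(\theta/2)>c$ on $N=\{(x,y)\in X\times X: d_X(x,y)\leq r\}$. Then there are paths $\sigma_{xy}$ in $X$ from $x$ to $y$, depending continuously on $(x,y)\in N$, of length at most $d_X(x,y)/c$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diagonal of $M\times M$. We construct a smooth vector field $(V,W)$, on an open neighborhood of $N\setminus\Delta$ in $(M\times M)\setminus\Delta$, which at points $(x,y)$ of $X\times X$ satisfies
\begin{enumerate}
\item[(i)] $|V|+|W|\leq1$;
\item[(ii)] $V\in C_x$ and $W\in C_y$;
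\item[(iii)] $\langle V,u\rangle+\langle W,w\rangle>c$ for all $u\in S(x,y)$ and $w\in S(y,x)$.
\end{enumerate}
These conditions are convex, so by a partition of unity it suffices to work near one pair $(x,y)\in N\setminus\Delta$. By symmetry assume $\theta(x,y)=s(x,y)$, which is less than $\pi$. The midpoint $v$ of the shortest arc containing $S(x,y)$ has $\langle v,u\rangle\geq\cos(\theta/2)>c$ for all $u\in S(x,y)$. It lies in $C_x$, because the ends of the arc do. After a slight rotation we may assume that $v$ is interior to $C_x$. Extend $v$ to a smooth unit field $V$ near $x$ and put $W=0$. Then (i) and (ii) hold near $(x,y)$, and so does (iii), since limits of segments are segments.

Now let $(x(t),y(t))$, $0\leq t<T$, be the maximal flow line starting at $(x,y)\in N\setminus\Delta$. By (ii) the field nowhere points out of $X\times X$, so the flow line stays in $X\times X$. By (iii) and the first variation formula, applied to short pieces at the two ends of a segment, the upper right derivative of $d_X(x(t),y(t))$ is at most $-c$. So the flow line stays in $N$, and $T\leq d_X(x,y)/c$. By (i) it converges as $t\to T$, and by maximality the limit lies on $\Delta$. Extend it as a constant for $t\geq T$, and let points of $\Delta$ stay fixed. Define $\sigma_{xy}$ to be $x(t)$, $0\leq t\leq r/c$, followed by the reverse of $y(t)$, $0\leq t\leq r/c$. By (i) its length is at most $d_X(x,y)/c$.

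To check continuity at a given pair, fix $\delta>0$. Follow its flow line to a time $t_0<T$ at which the two points are less than $\delta$ apart, taking $t_0=0$ for a pair on $\Delta$. Nearby flow lines are uniformly close to this one up to time $t_0$, when their points are also less than $\delta$ apart. After that time each point moves by less than $\delta/c$.
\end{proof}

\begin{proposition}\label{split}
There are points $p\neq q$ with $d(p,q)\leq R(M)$, and finitely many minimizing geodesics from $p$ to $q$, which cut $M$ into two or more convex digons.
\end{proposition}

\begin{proof}
Take $X=M$ and $r=R(M)$, and let $o$ be a point within distance $r$ of all of $M$. The function $\theta$ attains its maximum on $N$ at some pair $(p,q)$. If $\theta(p,q)<\pi$, then Lemma~\ref{flow} applies for small $c$, and the paths $\sigma_{xo}$, $x\in M$, contract the sphere to a point. This is impossible, so $\theta(p,q)\geq\pi$.

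Thus neither $S(p,q)$ nor $S(q,p)$ lies in an open half-circle, so each has a finite subset whose convex hull contains $0$. Take the segments corresponding to both subsets. There are at least two of them, and consecutive ones make angles at most $\pi$ at both $p$ and $q$.
\end{proof}

\section{Non-negative metrics on the 2-sphere}\label{nonneg}

Curvature enters through the following lemma, in which \eqref{GB} supplies the hypothesis of Lemma~\ref{flow}.

\begin{lemma}\label{cross}
Let $X$ be a convex digon with sides of length $\ell$ and with $\int_XK^+\leq\omega<2\pi$. If $0<c<\cos(\omega/4)$, then the two sides are homotopic in $X$, with fixed endpoints, through paths of length at most $\ell/c$.
\end{lemma}

\begin{proof}
Let $x\neq y$ be points of $X$. Any finite family of two or more segments from $x$ to $y$ cuts $M$ into digons, one of which contains the connected set $M\setminus X$. The union of the others is a digon $E\subset X$ containing the whole family. By \eqref{GB}, the directions of the family at $x$ and at $y$ lie in two arcs of total length $\int_EK\leq\omega$. Approximating $S(x,y)$ and $S(y,x)$ by finite subsets, we get
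$$s(x,y)+s(y,x)\leq\omega,$$
which also holds trivially if the segment is unique. Hence $\theta\leq\omega/2$, and Lemma~\ref{flow} provides paths $\sigma_{xy}$ for all $x,y\in X$.

Let $p,q$ be the vertices of $X$, and let $\gamma\colon[0,\ell]\to X$ be either side, running from $p$ to $q$ at unit speed. The path $\sigma_{p\gamma(t)}$ followed by $\gamma|_{[t,\ell]}$ has length at most $t/c+\ell-t\leq\ell/c$. As $t$ goes from $0$ to $\ell$, these paths deform $\gamma$ to $\sigma_{pq}$, which is the same path for both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Cut $M=(S^2,g)$ into convex digons as in Proposition~\ref{split}, with sides of length $\ell=d(p,q)\leq R(M)$. Order the digons by decreasing total curvature and call the first two $A$ and $B$. Since $K\geq0$ and $\int_MK=4\pi$, every other digon has total curvature at most $4\pi/3$. These other digons form two chains, possibly empty, each leading from a side of $A$ to a side of $B$.

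Fix $0<c<\cos(\pi/3)=1/2$ and put $\Lambda=\ell+\ell/c$. Start with the closed curve $\partial A$. Hold one side still, and use Lemma~\ref{cross} to move the other across its chain, one digon at a time, until it is a side of $B$. Then hold that side still and move the first across the other chain. This deforms $\partial A$ to $\partial B$ through closed curves of length at most $\Lambda$ which avoid the interior of $A$.

Suppose that $\Lambda<L(M)$. By Proposition~\ref{birk}(a) we can prolong this family at both ends, contracting $\partial A$ inside $A$ and $\partial B$ inside $B$. The resulting map $S^2\to M$ sends one disk into $A$, taking its boundary homeomorphically to $\partial A$, and sends the complementary disk into $M\setminus\operatorname{int}A$. It therefore has degree $\pm1$, contradicting Proposition~\ref{birk}(b).

Hence $L(M)\leq\ell+\ell/c$. Letting $c\to1/2$ gives $L(M)\leq3\ell\leq3R(M)\leq3D(M)$.
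\end{proof}

\section{Metrics with some negative curvature}\label{neg}

The hypothesis $K\geq0$ served only to bound the integral of $K^+$ over the digons other than $A$ and $B$, and it is easily relaxed.

\begin{proof}[Proof of Theorem~\ref{integral}]
Order the digons by the integral of $K^+$ instead. On each digon other than $A$ and $B$ this integral is at most $\Omega/3<2\pi$, so Lemma~\ref{cross} applies whenever $0<c<\cos(\Omega/12)$. The same sweepout gives $L(M)\leq(1+1/c)R(M)$, and we let $c\to\cos(\Omega/12)$.
\end{proof}

The constant in Theorem~\ref{integral} equals $3$ when $\Omega=4\pi$. It remains below the curvature-free constant $4$ of \cite{Rot} as long as $\Omega<12\arccos(1/3)\approx4.7\pi$.

\end{document}
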